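\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\title{Wiener-Pitt sets for arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a locally compact group, not necessarily Abelian. A compact set $K\subset\C$ is a Wiener-Pitt set for $\Gamma$ if every $K$-valued element of the Fourier-Stieltjes algebra $B(\Gamma)$ has spectrum equal to the closure of its range.

We show that every uncountable compact subset of $\C$ contains a Cantor set which is a Wiener-Pitt set for all $\Gamma$ at once. A null sequence, together with its limit, has the same property as soon as $|a_{n+d}|\leq\exp(-1/|a_n|)$ for some fixed $d$. No continuity hypothesis or norm bound is needed.

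This extends a theorem of Ohrysko, Sanders and Wojciechowski on compact Abelian groups, and gives the non-Abelian analogue which they proposed.
\end{abstract}
\subjclass[2020]{Primary 43A30; Secondary 43A10, 46L52.}
\keywords{Natural spectrum, Wiener-Pitt phenomenon, Fourier-Stieltjes algebras.}
\maketitle

\section{Introduction}

In what follows $\Gamma$ is a locally compact Hausdorff group and $B(\Gamma)$ is its Fourier-Stieltjes algebra \cite{ey}. This consists of the coefficients $u(g)=\langle\pi(g)\xi,\eta\rangle$ of continuous unitary representations, with $\|u\|$ the least possible value of $\|\xi\|\|\eta\|$. It is a commutative unital Banach algebra under pointwise operations, and the closure of its compactly supported elements is the Fourier algebra $A(\Gamma)$. If $\Gamma$ is the dual of an Abelian group $G$, then the Fourier-Stieltjes transform identifies $M(G)$ with $B(\Gamma)$ and $L^1(G)$ with $A(\Gamma)$.

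Point evaluations are characters of $B(\Gamma)$, so the spectrum $\sigma(u)$ contains $\overline{u(\Gamma)}$. We say that $u$ has \textbf{natural spectrum} when the two sets coincide. The \textbf{Wiener-Pitt phenomenon} is that they need not; for non-Abelian groups it is studied in \cite{owa}. A compact $K\subset\C$ is a \textbf{Wiener-Pitt set} for $\Gamma$ if all $u\in B(\Gamma)$ with $u(\Gamma)\subset K$ have natural spectrum.

Finite sets always have this property, whereas Riesz products show that a geometric progression together with $0$ need not (see \cite[\S1]{osw2}). Ohrysko and Wojciechowski \cite[Theorem 2]{ow} constructed a Cantor set with the property for $\Gamma=\Z$, using the solution of Littlewood's conjecture. For general compact Abelian $G$ there is the following result, in which $\mu$ is called strongly continuous if $|\mu|$ vanishes on all cosets of closed subgroups of infinite index.

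\begin{thm}[{\cite[Theorems 2 and 12]{osw}}]\label{old}
For a suitable $\delta:(0,1]\to(0,1]$ the following holds. Let $0<a_{n+1}\leq a_n\delta(a_n)$ and $a_1\leq1$, let $G$ be compact Abelian, and let $\mu\in M(G)$ be strongly continuous with $\|\mu\|\leq1$. If $\widehat\mu$ takes values in $\{a_n:n\in\N\}\cup\{0\}$, then $\mu\ast\mu\in L^1(G)$ and $\mu$ has natural spectrum.
\end{thm}

The same authors later obtained natural spectrum without the two hypotheses on $\mu$ when $G$ has exponent $2$, with $\delta(x)^{-1}=\exp\exp(x^{-1-o(1)})$ \cite[Theorem 1.1]{osw2}. The stated aim of \cite{osw} was to carry the uncountable example of \cite{ow} over to all compact Abelian groups. That paper also suggests looking for a non-Abelian analogue in the Rajchman algebra $B(\Gamma)\cap c_0(\Gamma)$ of a discrete group. We do both, in the whole of $B(\Gamma)$ and for every $\Gamma$. Write $\exp_j$ for the $j$-fold iterate of $\exp$.

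\begin{thm}\label{main}
There is an absolute constant $J\in\N$ with the following property. Let $(a_n)_{n=0}^\infty$ be distinct complex numbers, put $r_n:=\min_{j<n}|a_n-a_j|$, and suppose that
\begin{equation}\label{thin}
r_{n+1}^{-1}\geq\exp_J(r_n^{-1})\text{ for all sufficiently large }n.
\end{equation}
Then $K:=\overline{\{a_n:n\geq0\}}$ is a Wiener-Pitt set for every locally compact group.

In particular, every uncountable compact subset of $\C$ contains a Cantor set which is a Wiener-Pitt set for every locally compact group.
\end{thm}

For null sequences much slower decay is enough, and the conclusion is stronger.

\begin{thm}\label{null}
Let $d\in\N$, and let $(a_n)_{n=1}^\infty$ be non-zero complex numbers with $|a_1|\geq|a_2|\geq\cdots$ and
\begin{equation}\label{lag}
|a_{n+d}|\leq\exp(-1/|a_n|)\text{ for all sufficiently large }n.
\end{equation}
Then $K:=\{a_n:n\in\N\}\cup\{0\}$ is a Wiener-Pitt set for every locally compact group $\Gamma$. Moreover there is $k=O(d)$ such that $u^k\in A(\Gamma)$ for every $K$-valued $u\in B(\Gamma)\cap C_0(\Gamma)$. If $|a_{n+1}|^{-1}\geq\exp_J(|a_n|^{-1})$ for all large $n$, then one may take $k=2$.
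\end{thm}

Condition (\ref{lag}) allows, for instance, $a_{n+1}=\exp(-a_n^{-\varepsilon})$ for any $\varepsilon>0$ and sufficiently small $a_1$. The last assertion recovers the absolute continuity in Theorem \ref{old} with no restriction on $\|\mu\|$, since in that setting strong continuity forces $\widehat\mu\in c_0$ by \cite[Theorem 1.4.1]{gm}. The exponent $2$ cannot be replaced by $1$ at any rate of decay, by \cite[Theorem 1.1]{oh}.

As in \cite{osw}, the first task is to round an almost integer-valued function without much increasing its norm. The argument there uses a Fourier multiplier of Bo\.zejko-Pe{\l}czy\'nski type and a passage to finite Abelian groups, neither of which is available to us. We work instead in Haagerup's crossed product, which supplies a trace.

Rounding is enough for null sequences, but not for Cantor sets. There the successive roundings of $u$ behave like an $L^1$-bounded martingale, and the roundings of $p(u)$, for a polynomial $p$, behave like a martingale transform of it whose multipliers are approximately values of $p'$. We control this transform by a weak type argument in which a state takes the place of the trace.

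We begin in \S\ref{sec.null} with Theorem \ref{null}, assuming the rounding theorem. That theorem is proved in \S\ref{sec.round}, and Theorem \ref{main} is proved in \S\ref{sec.general}.

It is natural to ask whether (\ref{thin}) can be relaxed to $r_{n+d}\leq\exp(-1/r_n)$, which would unite the two theorems. We have not proved this for general groups, because our weak type argument treats one new point of $K$ at a time. We also make no claim that (\ref{lag}) is necessary for null sequences.

\section{The case of a null sequence}\label{sec.null}

Let $\Gamma_{\mathrm{disc}}$ be $\Gamma$ with the discrete topology. By \cite[(2.24)]{ey}, $B(\Gamma)$ is isometrically the algebra of continuous functions in $B(\Gamma_{\mathrm{disc}})$. If $\lambda-u$ is invertible in the larger algebra, then its inverse is continuous. Hence the spectrum of $u$ is the same in both algebras, and for spectral questions we may take $\Gamma$ discrete. The following standard observation will finish both proofs.

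\begin{lem}\label{disc}
If $u\in B(\Gamma)$ and $\sigma(u)$ is totally disconnected, then $u$ has natural spectrum.
\end{lem}
\begin{proof}
Otherwise some non-empty clopen subset of $\sigma(u)$ misses $\overline{u(\Gamma)}$. The corresponding Riesz idempotent is a non-zero element of $B(\Gamma)$ which vanishes at every point of $\Gamma$. This is absurd.
\end{proof}

The tool we need is the next theorem. For Abelian $\Gamma$ the qualitative assertion $f\in B(\Gamma)$ goes back to M\'ela \cite{me}. Norm bounds were proved in \cite[Theorem 6]{osw} for discrete Abelian $\Gamma$ and finitely supported $f$, and in \cite[Theorem 2.2]{osw2} for Boolean groups, there with a doubly exponential dependence on $M$.

\begin{thm}\label{round}
There is an absolute $j_0\in\N$ such that if $\Gamma$ is discrete, $M\geq1$, $\delta\in(0,1]$, $v\in B(\Gamma)$ has $\|v\|\leq M$, and $f:\Gamma\to\Z$ has $\|v-f\|_\infty\leq1/\exp_{j_0}(M/\delta)$, then $f\in B(\Gamma)$ and $\|f\|\leq\|v\|+\delta$.
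\end{thm}

The deduction below follows the outline of \cite{osw}. As in \cite[\S2]{osw2}, the large values of $u$ are removed by a polynomial.

\begin{proof}[Proof of Theorem \ref{null}]
Let $u\in B(\Gamma)$ be $K$-valued. In this proof implied constants may depend on $u$, $d$ and the sequence. Call $n$ a \emph{break} if $|a_{n+1}|\leq|a_n|/2$. By (\ref{lag}), any $d$ consecutive large indices include a break. Let $n$ be a large break, put $\rho:=|a_n|$, and let $f_n$ be the indicator function of $\{|u|\geq\rho\}$, which is continuous. Put $m:=(j_0+2)d$. We claim that
\begin{equation}\label{fn}
f_n\in B(\Gamma)\text{ and }\|f_n\|\leq2\rho^{-m-d-1}.
\end{equation}

By (\ref{lag}) we have $n\leq\log\log\rho^{-1}$, and $|a_j|^{-1}\leq\log\rho^{-1}$ for $j\leq n-d$. Thus $Q(t):=\prod_{j\leq n}(1-t/a_j)$ has $\|Q(u)\|\leq\rho^{-d-o(1)}$. On the disc $|t|\leq3\rho/4$ both $|Q|$ and $1/|Q|$ are at most $4^n=\rho^{-o(1)}$.

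Let $S$ be the polynomial of degree at most $m$ which interpolates $1/Q$ at $0,a_{n+1},\dots,a_{n+m}$, counted with multiplicity. These nodes lie in $|t|\leq\rho/2$, so by Cauchy's formula the divided differences of order $i$ are at most $\rho^{-i-o(1)}$. Newton's formula gives $\|S(u)\|\leq\rho^{-m-o(1)}$, and $|S|\leq\rho^{-o(1)}$ on $|t|\leq\rho/2$.

The polynomial $P:=1-QS$ equals $1$ at $a_1,\dots,a_n$ and vanishes at the nodes. By Schwarz's lemma $|P(t)|\leq\rho^{-2}|t|$ for $|t|\leq\rho/2$. Hence
\[
\|P(u)\|\leq\rho^{-m-d-1}\quad\text{and}\quad\|P(u)-f_n\|_\infty\leq\rho^{-2}|a_{n+m}|\leq\rho^{-2}/\exp_{j_0+2}(\rho^{-1}).
\]
Theorem \ref{round} with $\delta=1$ now proves (\ref{fn}).

Put $k:=m+2d+1$, and let $n<n'$ be consecutive large breaks. On the support of $f_{n'}-f_n$ the function $u$ takes at most $d$ values, all of modulus $O(|a_{n'}|)$. The polynomial $R$ interpolating $t^k$ at these values has $\|R(u)\|=O(|a_{n'}|^{k-d+1})$, again by Newton's formula. So by (\ref{fn})
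\[
\|u^k(f_{n'}-f_n)\|=\|R(u)(f_{n'}-f_n)\|=O(|a_{n'}|).
\]
This is summable, so $u^kf_n\to u^k$ in norm along the breaks.

Each $u^kf_n$ takes finitely many values, all in the compact countable set $\{z^k:z\in K\}$. It follows that every character maps $u^k$ into that set. Thus $\sigma(u)$ is countable and Lemma \ref{disc} applies. If $u\in C_0(\Gamma)$, then $u^kf_n$ has compact support, and so $u^k\in A(\Gamma)$.

Finally, assume the stronger decay, with $J\geq j_0+2$. Every large $n$ is then a break. The function $a_n^{-1}u(1-f_{n-1})$ has norm at most $|a_n|^{-1-o(1)}$ by (\ref{fn}), and is uniformly within $|a_{n+1}/a_n|$ of $f_n-f_{n-1}$. Theorem \ref{round} gives $\|f_n-f_{n-1}\|\leq|a_n|^{-1-o(1)}$. Therefore $\sum a_n^2(f_n-f_{n-1})$ converges absolutely and $u^2f_n\to u^2$ in norm.
\end{proof}

\section{Rounding}\label{sec.round}

From now on $\Gamma$ is discrete and implied constants are absolute. The symbol $\cE$ stands for $\exp_j$, where $j$ is absolute but may change from one occurrence to the next.

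The dual of $B(\Gamma)$ is the von Neumann algebra $\cM:=C^*(\Gamma)^{**}$, which we let act in the universal representation. It contains the group ring $\C[\Gamma]$. We regard $v\in B(\Gamma)$ as a normal functional on $\cM$, so that
\[
|v(x)|\leq\|v\|_\infty\|x\|_1\text{ for }x\in\C[\Gamma],
\]
where $\|x\|_1$ is the $\ell^1$-norm. Each $v$ can be written as $v(x)=\langle x\xi,\eta\rangle$ with $\|\xi\|^2=\|\eta\|^2=\|v\|$.

A function is \textbf{$L$-simple} if it is a linear combination of at most $L$ indicator functions of cosets, with coefficients of modulus at most $L$. The indicator function of a coset has norm $1$.

The \textbf{size} of a polynomial in non-commuting variables is the larger of its degree and the sum of the moduli of its coefficients. We use without comment that, for $R\geq1$, an $R$-Lipschitz function on $[-R,R]$ bounded by $R$ is uniformly within $\delta$ of a polynomial of size at most $\cE(R/\delta)$. This polynomial can be taken to have no larger supremum norm, and to be odd if the function is odd.

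\subsection*{Almost integer-valued functions}
The next lemma is a quantitative form of Host's idempotent theorem \cite{ho}. The method, which repeatedly splits a vector into two shorter ones, is that of Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn}. Carenini \cite{ca} adapted it to groups and obtained the bound below for integer-valued $v$. We need the version with an error, so we include a proof. A maximisation replaces the Littlestone dimension used in those papers.

\begin{lem}\label{host}
If $M\geq1$, $\|v\|\leq M$, and $f:\Gamma\to\Z$ has $\|v-f\|_\infty\leq\frac1{20}3^{-5M^2}$, then $f$ is $\exp(O(M^4))$-simple.
\end{lem}
\begin{proof}
Write $v(g)=\langle g\zeta_0,\eta\rangle$ with $\|\eta\|=1$ and $\|\zeta_0\|\leq M$. Call a vector $\zeta$ \emph{$\varepsilon$-integral} if $g\mapsto\langle g\zeta,\eta\rangle$ is uniformly within $\varepsilon$ of an integer-valued function $f_\zeta$.

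Suppose that $\zeta$ is $\varepsilon$-integral, with $\varepsilon\leq1/20$ and $\|\zeta\|\leq M$. Put
\[
H:=\{h\in\Gamma:f_\zeta(\cdot\,h)=f_\zeta\}\quad\text{and}\quad\kappa:=0.4/\log(8eM/\varepsilon).
\]
We claim that either $f_\zeta$ is supported on at most $\exp(M^2/\kappa)$ left cosets of $H$, or $\zeta$ is a sum of two $3\varepsilon$-integral vectors, each of squared norm at most $\|\zeta\|^2-1/5$.

If the first alternative fails, take a finite set $S$ of more than $\exp(M^2/\kappa)$ points of the support lying in distinct left cosets. The functions $f_\zeta(\cdot\,s)$ for $s\in S$ are distinct, so the vectors $s\zeta$ are $0.9$-separated. For non-empty $I\subset S$ let $m_I$ be the mean of $s\zeta$ over $s\in I$. Choose $I$ to maximise $\|m_I\|^2+\kappa\log|I|$. Comparison with $S$ shows that $|I|\geq2$.

Fix $g\in\Gamma$ and $j\in\Z$. Split $I$ into $I'$ and $I''$ according to whether $f_\zeta(gs)\leq j$ or not, and let $q$ be the proportion of $I$ in the smaller part. Suppose that $q>0$. Pairing with $g^{-1}\eta$ gives $\|m_{I'}-m_{I''}\|\geq0.9$. Averaging the maximality inequalities for $I'$ and $I''$, with weights proportional to their sizes, gives
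\[
0.4q\leq q(1-q)\|m_{I'}-m_{I''}\|^2\leq\kappa\Big(q\log\frac1q+(1-q)\log\frac1{1-q}\Big)\leq\kappa q\log\frac eq.
\]
Thus $q\leq\varepsilon/(8M)$. Consequently $f_\zeta(gs)$ equals its median for all but a proportion $\varepsilon/(4M)$ of $s\in I$.

Since $|f_\zeta|\leq2M$, it follows that $m_I$ is $2\varepsilon$-integral. At the identity the median is non-zero, so $\|m_I\|\geq0.9$. Averaging over $s,s'\in I$ we have
\[
\|\zeta\|^2-\|m_I\|^2=\mathbb{E}\|s\zeta-m_I\|^2=\tfrac12\mathbb{E}\|s\zeta-s'\zeta\|^2\geq\tfrac15.
\]
Hence, for some $s\in I$, the decomposition $\zeta=s^{-1}m_I+(\zeta-s^{-1}m_I)$ proves the claim.

Apply the claim repeatedly, starting from $\zeta_0$ and tripling $\varepsilon$ at each level. The resulting binary tree has depth at most $5M^2$, so $\varepsilon\leq1/20$ and $\kappa^{-1}=O(M^2)$ throughout. The function $f$ is the sum of the functions $f_\zeta$ at the leaves, and each of these satisfies the first alternative.
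\end{proof}

\subsection*{Haagerup's crossed product}
We recall the following facts from \cite{ha} and \cite[Chapter II]{te}. There is a von Neumann algebra $\cR\supset\cM$ with a faithful normal semifinite trace $\tau$ and a continuous one-parameter automorphism group $(\theta_s)$, such that $\tau\circ\theta_s=e^{-s}\tau$ and $\cM$ is the fixed point algebra. The formula $T(y):=\int_{\mathbb R}\theta_s(y)\,ds$ defines an operator-valued weight from $\cR$ to $\cM$. It extends to an $\cM$-bimodule map on the span of those $y\geq0$ for which $T(y)$ is bounded.

For a positive normal functional $\omega$ on $\cM$, the weight $\widehat\omega:=\omega\circ T$ has a $\tau$-measurable density $h_\omega$ with respect to $\tau$. This density has the same support as $\omega$, and
\[
\theta_s(h_\omega)=e^{-s}h_\omega,\qquad\tau(1_{(t,\infty)}(h_\omega))=\omega(1)/t\quad(t>0).
\]
The map $\omega\mapsto h_\omega$ extends to an $\cM$-bimodule map on the predual.

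For $H\leq\Gamma$ let $\omega_H$ be the state $1_H$, let $p_H\in\cM$ be its support, and write $h_H$ for its density. If $\varphi$ is a bounded Borel function with compact support in $(0,\infty)$, then
\begin{equation}\label{Tphi}
T(\varphi(h_H))=\Big(\int_0^\infty\varphi(t)\frac{dt}t\Big)p_H.
\end{equation}
Let $e_H\in\cM$ be the projection onto the $H$-fixed vectors. By the mean ergodic theorem it is a strong limit of convex combinations $\nu$ of elements of $H$, and hence also of the positive contractions $\nu^*\nu$. Clearly $p_H\leq e_H$ and $gh_Hg^{-1}=h_{gHg^{-1}}$.

\begin{lem}\label{sub}
Let $H,H'\leq\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item If $H_0\leq H$ has finite index $m$, then $e_H$ commutes with $h_{H_0}$, and $h_H=me_Hh_{H_0}$ and $p_H=e_Hp_{H_0}$.
\item If $[H:H\cap H']=\infty$, then $e_Hp_{H'}=0$. In particular $p_Hp_{H'}=0$ unless $H$ and $H'$ are commensurable.
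\item If $[H':H\cap H']<\infty$, then $e_Hp_{H'}=p_Hp_{H'}$.
\item For $g\in\Gamma$ there is $\kappa>0$ such that, for all bounded Borel $\varphi,\varphi'$ vanishing at $0$,
\[
\varphi(h_H)\,g\,\varphi'(h_{H'})=p_H\,g\,\varphi(\kappa h_{H'})\varphi'(h_{H'}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The state $\omega_{H'}$ is the vector state of $\delta_{H'}\in\ell^2(\Gamma/H')$. The image of $\delta_{H'}$ under $e_H$ is its average over the $H$-orbit if that orbit is finite, and is $0$ otherwise. This proves (b). It also gives $\omega_{H_0}(e_H\,\cdot)=\omega_{H_0}(\cdot\,e_H)=m^{-1}\omega_H$, which proves (a).

In (c), both sides vanish by (b) unless the groups are commensurable. In that case put $H_0:=H\cap H'$. Then $p_{H'}\leq p_{H_0}$, so $e_Hp_{H'}=e_Hp_{H_0}p_{H'}=p_Hp_{H'}$.

For (d) we may conjugate to make $g$ the identity. Again both sides vanish unless the groups are commensurable. If $H_0$ has indices $m$ and $m'$ in $H$ and $H'$, then by (a) and (c) both sides equal $e_He_{H'}\varphi(mh_{H_0})\varphi'(m'h_{H_0})$ when $\kappa=m/m'$.
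\end{proof}

\subsection*{Test elements of bounded $\ell^1$-norm}
The next proposition is our replacement for the Bo\.zejko-Pe{\l}czy\'nski construction. Its quadratic terms are not needed until \S\ref{sec.general}.

\begin{prop}\label{test}
Let $L\geq2$ and $\delta\in(0,1]$. Suppose that $\psi,\phi_1,\phi_2\in B(\Gamma)$ are each within $\delta$ in norm of an $L$-simple function, and that $\phi_1$ and $\phi_2$ are positive functionals. On the unit ball of $\cM$ define
\[
F(x):=2\re\psi(x)-\phi_1(x^*x)-\phi_2(xx^*).
\]
Then there is a contraction $x\in\C[\Gamma]$ with $\|x\|_1\leq\cE(L/\delta)$ and $F(x)\geq\sup F-O(\delta)$.
\end{prop}
\begin{proof}
Let $C_i=g_iH_i$ be the cosets, at most $3L$ in number, which occur in the three simple functions. Let $\cH$ consist of the groups $H_i$ and $g_iH_ig_i^{-1}$, so that $|\cH|\leq6L$.

\emph{Step 1: passing to a trace.} Let $W\geq1$ be a parameter, and put $\varphi_0(t):=Wt/(1+Wt)$, an operator monotone function. Define
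\[
q_H:=1_{(1,\infty)}(h_H),\quad w_H:=1_{(1,e^W]}(h_H),\quad\beta:=\varphi_0\Big(\sum_{H\in\cH}q_H\Big),\quad\alpha:=\beta-\theta_W(\beta).
\]
Since $\theta_W(q_H)\leq q_H$, we have $0\leq\alpha\leq1$. The integral defining $T(\alpha)$ telescopes, and gives $T(\alpha^2)\leq T(\alpha)\leq W$. Hence
\[
\Pi(y):=W^{-1}T(\alpha y\alpha)
\]
is a completely positive contraction from $\cR$ to $\cM$.

Let $H\in\cH$. Then $\widehat\omega_H(w_H)=\tau(h_Hw_H)=W$. We also have $\beta\geq\frac W{1+W}q_H$ and $\tau(\beta)\leq6L$, so
\[
\widehat\omega_H(w_H\alpha)=\tau(h_Hw_H\beta)-\tau(h_Hw_H\theta_W(\beta))\geq(W-1)-e^W\cdot e^{-W}\cdot6L.
\]
Together with $\widehat\omega_H(\alpha^2)\leq W$, this gives
\begin{equation}\label{close}
\widehat\omega_H((\alpha-w_H)^2)\leq2+12L.
\end{equation}

For one of our cosets $C=gH$ put $D_C:=W^{-1}h_Hw_Hg^{-1}$. For $y\in\cR$ we have
\[
1_C(\Pi y)=W^{-1}\widehat\omega_H\big((g^{-1}\alpha g)g^{-1}y\alpha\big)\quad\text{and}\quad\tau(D_Cy)=W^{-1}\widehat\omega_H(w_Hg^{-1}yw_H).
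\]
Conjugating (\ref{close}) for $gHg^{-1}$ shows that (\ref{close}) also holds with $g^{-1}\alpha g$ in place of $\alpha$. By the Cauchy-Schwarz inequality, the two expressions above therefore differ by at most $2\sqrt{(2+12L)/W}\,\|y\|$. If $y\in\cM$, then (\ref{Tphi}) gives
\[
\tau(D_Cy)=W^{-1}\omega_H(T(w_H)g^{-1}y)=1_C(y).
\]

Choose $W=(L/\delta)^{O(1)}$ with $2L^2\sqrt{(2+12L)/W}\leq\delta$. For $v\in\{\psi,\phi_1,\phi_2\}$ let $D_v$ be the combination of the $D_C$ corresponding to its simple approximant. Then
\begin{equation}\label{transfer}
|v(\Pi y)-\tau(D_vy)|\leq2\delta\|y\|\ \ (y\in\cR),\qquad|v(\Pi y)-v(y)|\leq3\delta\|y\|\ \ (y\in\cM).
\end{equation}
On the unit ball of $\cR$ define the concave function
\[
\widetilde F(y):=2\re\psi(\Pi y)-\phi_1(\Pi(y^*y))-\phi_2(\Pi(yy^*)).
\]
By (\ref{transfer}), $\sup\widetilde F\geq\sup F-O(\delta)$. By the Kadison-Schwarz inequality, $F(\Pi y)\geq\widetilde F(y)$.

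\emph{Step 2: optimising in $\cR$.} We use the Frank-Wolfe iteration \cite{fw}. By (\ref{transfer}), the derivative of $\widetilde F$ at a contraction $y$ is within $O(\delta)$ of the functional $b\mapsto2\re\tau(Vb)$, where
\[
V:=D_\psi-D_{\phi_1}y^*-y^*D_{\phi_2}.
\]
Here $\|V\|\leq3L^2e^W$, and the support of $V$ has trace at most $3L$.

Fix a real polynomial $P$ of size at most $\cE(L/\delta)$ such that $|sP(s^2)|\leq1$ and $s^2P(s^2)\geq s-\delta/L$ for $0\leq s\leq3L^2e^W$. Then $b:=P(V^*V)V^*$ is a contraction with $\tau(Vb)\geq\tau(|V|)-3\delta$. So $b$ maximises the derivative over the unit ball, up to $O(\delta)$.

Put $t:=\delta/L^2$ and $y':=(1-t)y+tb$. The three functionals have norm $O(L^2)$, so the quadratic term in the expansion of $\widetilde F(y')$ about $y$ is $O(t^2L^2)$. By concavity,
\[
\sup\widetilde F-\widetilde F(y')\leq(1-t)\big(\sup\widetilde F-\widetilde F(y)\big)+O(t\delta).
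\]
Start at $0$ and iterate $\lceil t^{-2}\rceil$ times. This gives a contraction $y$ with $\widetilde F(y)\geq\sup\widetilde F-O(\delta)$, and hence
\[
F(\Pi y)\geq\sup F-O(\delta).
\]
Each iterate is a polynomial in the $D_C$ and $D_C^*$. One step raises a bound $\Lambda\geq2$ on its size to a fixed power $\cE(L/\delta)$, so the final size is at most $\cE(L/\delta)$.

\emph{Step 3: returning to $\cM$.} List one commensurability class in $\cH$ as $S_1,\dots,S_r$, with intersection $S_0$, in such a way that the indices $n_i:=[S_i:S_0]$ are non-increasing. By Lemma \ref{sub}(a), $q_{S_i}=p_{S_i}\chi_i$, where the projections $\chi_i:=1_{(1,\infty)}(n_ih_{S_0})$ decrease and commute with every $p_{S_j}$. Therefore
\[
\varphi_0\Big(\sum_iq_{S_i}\Big)=\sum_im_{S_i}\chi_i,\quad\text{where }m_{S_i}:=\varphi_0\Big(\sum_{j\leq i}p_{S_j}\Big)-\varphi_0\Big(\sum_{j<i}p_{S_j}\Big)\in\cM.
\]
Put $w'_{S_i}:=1_{(1,e^W]}(n_ih_{S_0})$. Different classes are orthogonal by Lemma \ref{sub}(b), so $\alpha=\sum_{H\in\cH}m_Hw'_H$, and
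\[
\Pi y=W^{-1}\sum_{H,H'\in\cH}m_H\,T(w'_Hyw'_{H'})\,m_{H'}.
\]

Let $\cH'$ consist of $\cH$ together with the intersections of its classes. Consider a monomial of degree $s$ in $y$, with $w'_H$ and $w'_{H'}$ on its two sides. Lemma \ref{sub}(d) lets us move all the functions of densities to the right. The result is a word of length $O(s+1)$ in the $g_i^{\pm1}$ and the $p_S$ with $S\in\cH'$, followed by a single factor $\varphi(h_S)$. Here $|\varphi|\leq e^{Ws}$, and $\varphi$ is supported on an interval of logarithmic length $W$.

Now apply (\ref{Tphi}), and approximate $\varphi_0$ by a polynomial on $[0,6L]$. We find that $\Pi y$ is within $\delta/L^2$ of a contraction $X_0$ which is a polynomial, of size $\Lambda\leq\cE(L/\delta)$, in the $g_i^{\pm1}$ and the $p_S$.

Choose a real polynomial $P_1$ of size at most $\cE(L/\delta)$ with $|sP_1(s^2)|\leq1$ on $[0,\Lambda]$ and $|sP_1(s^2)-s|\leq\delta/L^2$ on $[0,1]$. Put $X:=X_0P_1(X_0^*X_0)$. Since $F$ is $O(L^2)$-Lipschitz, $F(X)\geq\sup F-O(\delta)$. Moreover, the polynomial $X$ remains a contraction when the $p_S$ are replaced by arbitrary self-adjoint contractions.

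\emph{Step 4: returning to the group ring.} Up to $O(\delta)$, the number $F(X)$ is the real part of a linear combination of numbers $\omega_H(w)$, where $H\in\cH$ and $w$ is a word in the $g_i^{\pm1}$ and the $p_S$. The lengths of the words and the sum of the moduli of the coefficients are at most some $\Lambda'\leq\cE(L/\delta)$. The same expression is valid, up to $O(\delta)$, after any substitution of self-adjoint contractions.

Let $\cK$ be the set of conjugates of members of $\cH'$ by products of at most $\Lambda'$ of the $g_i^{\pm1}$. For $S\in\cH'$ and a parameter $m\in\N$, put
\[
b_S:=1-\frac1{|\cK|}\sum_{\substack{H\in\cK\\ [H:H\cap S]=\infty}}e_H\quad\text{and}\quad\widetilde p_S:=b_S^me_Sb_S^m.
\]
We claim that
\begin{equation}\label{ptilde}
\|(\widetilde p_S-p_S)p_H\|^2\leq|\cK|/m\text{ for all }H\in\cK.
\end{equation}
If $[H:H\cap S]=\infty$, then $p_Sp_H=0$ and
\[
\|b_S^mp_H\|^2\leq\|b_S^me_Hb_S^m\|\leq|\cK|\,\|b_S^{2m}(1-b_S)\|\leq|\cK|/m.
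\]
If $[H:H\cap S]<\infty$, then each group in the sum meets $H$ in a subgroup of infinite index in that group. So $b_Sp_H=p_H$ by Lemma \ref{sub}(b), and likewise $b_Sp_S=p_S$. Lemma \ref{sub}(c) then gives $\widetilde p_Sp_H=p_Sp_H$. This proves (\ref{ptilde}).

Now $\omega_H(w)=\omega_H(wp_H)$, and every final segment of $wp_H$ has its range under $p_{H'}$ for some $H'\in\cK$. Replacing the letters $p_S$ by $\widetilde p_S$ one at a time, from left to right, thus changes $\omega_H(w)$ by at most $\Lambda'\sqrt{|\cK|/m}$. For a suitable $m\leq\cE(L/\delta)$, the substitution changes $F(X)$ by $O(\delta)$.

Finally, replace each $e_H$ by a positive contraction in the convex hull of $H$, sufficiently close to it in the strong topology. This changes the value of $F$ by as little as we please. It turns $\widetilde p_S$ into a self-adjoint contraction in $\C[\Gamma]$ of $\ell^1$-norm at most $4^m$, and turns $X$ into the required $x$.
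\end{proof}

Taking $\phi_1=\phi_2=0$, we see that for every $L$-simple $\psi$ there is a contraction $x\in\C[\Gamma]$ with
\begin{equation}\label{norming}
\re\psi(x)\geq\|\psi\|-\delta\quad\text{and}\quad\|x\|_1\leq\cE(L/\delta).
\end{equation}
In particular, for every $v\in B(\Gamma)$,
\begin{equation}\label{stable}
\|\psi\|\leq\|v\|+\delta+\cE(L/\delta)\|v-\psi\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{round}]
By Lemma \ref{host}, $f$ is $\cE(M)$-simple. Apply (\ref{stable}) with $\psi=f$ and with $\delta/2$ in place of $\delta$.
\end{proof}

\section{The general case}\label{sec.general}

Most of the work in this section goes into Proposition \ref{weak}. Its models are Burkholder's weak type inequality for martingale transforms \cite{bu} and the tracial version of Randrianantoanina \cite{ra}; the cutting step in the proof is a variant of Cuculescu's construction \cite{cu}. The principle that constraints on the increments of a martingale restrict its singular part goes back to Janson \cite{ja}; see also \cite{asw}. Here we have neither a trace nor conditional expectations, so we argue directly with the quadratic functional of Proposition \ref{test}.

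We first record that simplicity survives multiplication by the group ring.

\begin{lem}\label{sparse}
Let $L\geq2$ and $\delta\in(0,1]$. If $v$ is $L$-simple and $k,l\in\C[\Gamma]$ have $\ell^1$-norm at most $L$, then $v(k\cdot l)$ is within $\delta$ in norm of an $\cE(L/\delta)$-simple function.
\end{lem}
\begin{proof}
We have $1_{gH}(kxl)=\langle xl\delta_H,k^*\delta_{gH}\rangle$ in $\ell^2(\Gamma/H)$. The vectors $l\delta_H$ and $k^*\delta_{gH}$ have $\ell^1$-norm at most $L$. Keeping only their $s$ largest coordinates moves each by at most $L/\sqrt s$ in $\ell^2$, and leaves a combination of $s^2$ indicator functions of cosets. Take $s=(L/\delta)^{O(1)}$.
\end{proof}

\begin{prop}\label{weak}
There is an absolute $j_1\in\N$ with the following property. Let $\gamma\in(0,1]$, and let $Y,Z\in B(\Gamma)$ have $\|Y\|\leq\gamma$ and $\|Z\|\leq1$. Suppose that for all large $n$ there are $L_n\geq2$ and $L_n$-simple functions $Y_n,Z_n$ such that
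\begin{enumerate}[label=(\roman*)]
\item $L_{n+1}\geq\exp_{j_1}(L_n)$;
\item $\|Y-Y_n\|_\infty+\|Z-Z_n\|_\infty\leq1/\exp_{j_1}(L_n)$;
\item $Z_{n+1}-Z_n=\epsilon_n(Y_{n+1}-Y_n)$ for some $\epsilon_n\in\C$ with $|\epsilon_n|\leq1/4$.
\end{enumerate}
Then $\limsup_{n\to\infty}\|Z-Z_n\|=O(\gamma^{1/4})$.
\end{prop}
\begin{proof}
The norm of $B(\Gamma)$ is lower semicontinuous under pointwise convergence. Together with (\ref{stable}), this shows that $\|Y_n\|\to\|Y\|$ and $\|Z_n\|\to\|Z\|$. Fix a large $n_0$, so that for all $n\geq n_0$ we have $\|Y_n\|\leq2\gamma$, $\|Z_n\|\leq2$ and $\|Z_n\|\leq\|Z_{n_0}\|+\gamma$. Put $R_n:=Z_n-Z_{n_0}$, and write
\[
Z_{n_0}(x)=\langle x\xi,\eta\rangle\quad\text{and}\quad Y(x)=\langle x\xi',\eta'\rangle,
\]
where $\|\xi\|^2=\|\eta\|^2=\|Z_{n_0}\|$ and $\|\xi'\|^2=\|\eta'\|^2=\|Y\|$.

For a pair $\kappa=(k,l)$ of contractions in $\cM$, and for $v\in B(\Gamma)$, define
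\begin{align*}
N_\kappa(x)&:=\|xl\xi\|^2+\|x^*k\eta\|^2,&m(\kappa)&:=\|l\xi\|^2+\|k\eta\|^2,\\
F_\kappa(v,x)&:=2\re v(k^*xl)-N_\kappa(x),&m'(\kappa)&:=\|l\xi'\|^2+\|k\eta'\|^2,
\end{align*}
and $\Phi_\kappa(v):=\sup_{\|x\|\leq1}F_\kappa(v,x)\geq0$. We follow the quantity
\[
U_n(\kappa):=\Phi_\kappa(R_n)-\Phi_\kappa(Y_n)+m'(\kappa)-\tfrac1{16}m(\kappa).
\]

\emph{Claim.} If $n\geq n_0$, and $\kappa$ is a pair of contractions in $\C[\Gamma]$ of $\ell^1$-norm at most $L_n$, then there is another such pair $\kappa'$, of $\ell^1$-norm at most $L_{n+1}$, with $U_{n+1}(\kappa')\leq U_n(\kappa)+O(1/L_n)$.

To prove this put $\delta:=1/L_n$ and $\Delta:=Y_{n+1}-Y_n$. Call an element of $\cM$ \emph{cheap} if it is within $O(\delta)$ of an element of $\C[\Gamma]$ of $\ell^1$-norm at most $\cE(L_n)$. A product of boundedly many cheap contractions is cheap. The functionals $Y-Y_n$ and $\Delta$ have norm $O(1)$, so by (ii), if $j_1$ is large enough,
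\begin{equation}\label{cheap}
|(Y-Y_n)(x)|+|\Delta(x)|=O(\delta)\text{ for cheap }x.
\end{equation}

By (\ref{norming}) there is a contraction $b_0\in\C[\Gamma]$ with $\|b_0\|_1\leq\cE(L_n)$ and $\re Z_{n_0}(b_0)\geq\|Z_{n_0}\|-\delta^2$. Then $\|b_0\xi-\eta\|$ and $\|b_0^*\eta-\xi\|$ are $O(\delta)$. The vector functionals of $\xi$ and $\eta$ are therefore within $O(\delta)$ of $Z_{n_0}(b_0\,\cdot)$ and $Z_{n_0}(\cdot\,b_0)$ respectively. Hence Lemma \ref{sparse} and Proposition \ref{test} show the following. For any pair $\lambda$ of cheap contractions and $v\in\{Y_n,R_n\}$, the supremum $\Phi_\lambda(v)$ is attained up to $O(\delta)$ at a contraction in $\C[\Gamma]$ of $\ell^1$-norm at most $\cE(L_n)$.

\emph{Cutting.} Let $x$ be such a near-maximiser for $\Phi_\kappa(Y_n)$. Fix smooth functions $\vartheta_1,\vartheta_2:[0,1]\to[0,1]$ with $\vartheta_1^2+\vartheta_2^2=1$, such that $\vartheta_1=0$ on $[1/2,1]$ and $\vartheta_2=0$ on $[0,1/4]$. For $i=1,2$ put
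\[
s_i:=\vartheta_i(|x^*|),\qquad t_i:=\vartheta_i(|x|),\qquad\kappa_i=(k_i,l_i):=(s_ik,t_il).
\]
These are cheap contractions. Since $s_ix=xt_i$, each of $m(\kappa)$, $m'(\kappa)$ and $F_\kappa(Y_n,x)$ is the sum of the corresponding quantities for $\kappa_1$ and $\kappa_2$.

If $b_1$ and $b_2$ are contractions, then $b:=\sum_is_ib_it_i$ satisfies
\[
b^*b\leq\sum_it_ib_i^*b_it_i\leq1\quad\text{and}\quad bb^*\leq\sum_is_ib_ib_i^*s_i.
\]
It follows that $\Phi_{\kappa_1}(v)+\Phi_{\kappa_2}(v)\leq\Phi_\kappa(v)$ for every $v$. In particular $\Phi_{\kappa_1}(R_n)\leq\Phi_\kappa(R_n)$, and $x$ also attains $\Phi_{\kappa_1}(Y_n)$ up to $O(\delta)$.

The support of $\vartheta_2$ gives $N_{\kappa_2}(x)\geq m(\kappa_2)/16$. By (\ref{cheap}),
\[
2\re Y_n(k_2^*xl_2)\leq2|\langle xl_2\xi',k_2\eta'\rangle|+O(\delta)\leq m'(\kappa_2)+O(\delta).
\]
Therefore $\Phi_\kappa(Y_n)\leq\Phi_{\kappa_1}(Y_n)+m'(\kappa_2)-m(\kappa_2)/16+O(\delta)$, and so
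\begin{equation}\label{cut}
U_n(\kappa_1)\leq U_n(\kappa)+O(\delta).
\end{equation}

\emph{Advancing.} In this step $F$, $\Phi$ and $N$ all refer to $\kappa_1$. Let $x':=x1_{[0,1/2]}(|x|)$. Then $x't_1=xt_1$ and $s_1x'=s_1x$. So $x'$ attains $\Phi(Y_n)$ up to $O(\delta)$, and $k_1^*x'l_1$ is cheap. The point of the cut is that $\|x'\|\leq1/2$.

For any $b$ with $\|b\|\leq1/2$, both $x'+b$ and $x'-b$ are contractions. The parallelogram law gives
\[
F(Y_n,x'+b)=2F(Y_n,x')-F(Y_n,x'-b)-2N(b)\geq\Phi(Y_n)-2N(b)-O(\delta).
\]
Using (\ref{cheap}) we obtain
\begin{equation}\label{gainY}
\Phi(Y_{n+1})\geq\Phi(Y_n)+2\re\Delta(k_1^*bl_1)-2N(b)-O(\delta).
\end{equation}

Next let $c$ be a cheap near-maximiser for $\Phi(R_n)$, and let $y$ be any contraction. The parallelogram law, applied at $(y+c)/2$, gives $F(R_n,y)\leq\Phi(R_n)-\frac12N(y-c)+O(\delta)$. By (iii) and (\ref{cheap}),
\begin{equation}\label{gainZ}
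F(R_{n+1},y)\leq\Phi(R_n)+2\re\Delta\big(k_1^*\epsilon_n(y-c)l_1\big)-\tfrac12N(y-c)+O(\delta).
\end{equation}
The element $b:=\epsilon_n(y-c)$ has $\|b\|\leq1/2$ and $2N(b)\leq\frac12N(y-c)$. Comparing (\ref{gainY}) with (\ref{gainZ}), and taking the supremum over $y$, we get
\[
U_{n+1}(\kappa_1)\leq U_n(\kappa_1)+O(\delta).
\]

Finally, $\kappa_1$ is within $O(\delta)$ of a pair $\kappa'$ of contractions in $\C[\Gamma]$ of $\ell^1$-norm at most $\cE(L_n)\leq L_{n+1}$. Since $U_{n+1}$ is $O(1)$-Lipschitz, this and (\ref{cut}) prove the claim.

\emph{Conclusion.} Start from the pair $(1,1)$, for which $U_{n_0}(1,1)\leq2\gamma-m(1,1)/16$. The errors in the claim sum to at most $\gamma$ if $n_0$ is large. So for each $n\geq n_0$ there is a pair $\kappa=(k,l)$ with
\begin{equation}\label{final}
\Phi_\kappa(R_n)+\tfrac1{16}\big(m(1,1)-m(\kappa)\big)\leq3\gamma+\Phi_\kappa(Y_n)\leq7\gamma.
\end{equation}
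Both terms on the left are non-negative. Put $A:=k^*k$ and $B:=l^*l$.

Testing $\Phi_\kappa(R_n)$ on the elements $\sqrt\gamma\,kyl^*$, where $\|y\|\leq1$, shows that $\|R_n(A\cdot B)\|=O(\sqrt\gamma)$. The second term in (\ref{final}) shows that $\|(1-B)\xi\|$ and $\|(1-A)\eta\|$ are $O(\sqrt\gamma)$. Hence
\begin{equation}\label{gentle}
\|Z_n(A\cdot B)-Z_{n_0}\|=O(\sqrt\gamma).
\end{equation}

Write $Z_n(x)=\langle x\xi_n,\eta_n\rangle$ with $\|\xi_n\|^2=\|\eta_n\|^2=\|Z_n\|$. By (\ref{gentle}) and the choice of $n_0$,
\[
\tfrac12\big(\|B\xi_n\|^2+\|A\eta_n\|^2\big)\geq\|Z_n(A\cdot B)\|\geq\|Z_n\|-O(\sqrt\gamma).
\]
We have $(1-B)^2\leq1-B^2$, and similarly for $A$. So $\|(1-B)\xi_n\|$ and $\|(1-A)\eta_n\|$ are $O(\gamma^{1/4})$. With (\ref{gentle}), this gives $\|Z_n-Z_{n_0}\|=O(\gamma^{1/4})$. Letting $n\to\infty$ we obtain $\|Z-Z_{n_0}\|=O(\gamma^{1/4})$ for every sufficiently large $n_0$.
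\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $\Gamma$ discrete. By (\ref{thin}), $r_n\to0$ faster than any exponential. For large $n$ the set $K_n:=\{a_0,\dots,a_n\}$ is $r_n$-separated. Following nearest predecessors shows that every point of $K$ is within $\sum_{j>n}r_j\leq2r_{n+1}$ of $K_n$.

Thus, for large $n$, the nearest point map $\pi_n:K\to K_n$ is well defined and locally constant, and $\pi_n\pi_{n+1}=\pi_n$. Its fibres have diameter at most $4r_{n+1}$, so $K$ is totally disconnected. By Lemma \ref{disc} it is enough to show that $\sigma(u)\subset K$ for every $K$-valued $u\in B(\Gamma)$.

Fix such a $u$ and put $u_n:=\pi_n\circ u$. Choose $M\geq1$ with $M\geq\|u\|+2\max_{z\in K}|z|$. Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials of $K_n$. Then
\[
\|\ell_j(u)\|\leq(M/r_n)^n\quad\text{and}\quad\|\ell_j(u)-1_{\{u_n=a_j\}}\|_\infty\leq2n(M/r_n)^nr_{n+1}.
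\]
For large $n$ we have $2n(M/r_n)^n\leq\exp_2(1/r_n)$. So if $J$ is large enough, Lemma \ref{host} applies to each $1_{\{u_n=a_j\}}$. Consequently there is an absolute $j_2$ such that, for large $n$, every function of $u_n$ bounded by $1$ is $L_n$-simple, where $L_n:=\exp_{j_2}(1/r_n)$.

Now let $\chi$ be a character of $B(\Gamma)$, and put $\lambda:=\chi(u)$. Fix a large $m$, and define
\[
p(t):=\prod_{j=0}^m\Big(\frac{t-a_j}M\Big)^2\quad\text{and}\quad\beta:=4(m+2)r_{m+1}.
\]
Then $\|p(u)\|\leq1$. At a point of $K$ all the linear factors of $p$ have modulus at most $1$, and two of them have modulus at most $2r_{m+1}$. Hence $|p|<\beta$ and $|p'|<\beta$ on $K$. Put
\[
Y:=4\beta u,\quad Y_n:=4\beta u_n,\quad Z:=p(u),\quad Z_n:=p(u_n),\quad\gamma:=4\beta M,
\]
where $m$ is large enough that $\gamma\leq1$.

We check the hypotheses of Proposition \ref{weak}. For large $n$ the functions $Y_n$ and $Z_n$ are $L_n$-simple, and $\|Y-Y_n\|_\infty+\|Z-Z_n\|_\infty\leq\sqrt{r_{n+1}}$. So (i) and (ii) hold provided that $J\geq j_1+j_2+1$. The functions $u_{n+1}$ and $u_n$ differ only where $u_{n+1}=a_{n+1}$, and there $u_n$ has the constant value $c_n:=\pi_n(a_{n+1})$. Thus (iii) holds with
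\[
\epsilon_n=\frac1{4\beta}\cdot\frac{p(a_{n+1})-p(c_n)}{a_{n+1}-c_n}.
\]
This has modulus at most $1/4$ for large $n$, because $|a_{n+1}-c_n|\to0$ and $\max_K|p'|<\beta$.

The function $Z_n$ takes finitely many values, so $\chi(Z_n)$ is one of them and $|\chi(Z_n)|\leq\beta$. Proposition \ref{weak} now gives
\[
\Big(\frac{\operatorname{dist}(\lambda,K)}M\Big)^{2m+2}\leq|p(\lambda)|=|\chi(Z)|\leq\beta+O(\gamma^{1/4})=O\big((Mmr_{m+1})^{1/4}\big).
\]
The right hand side tends to $0$ faster than any exponential in $m$. Hence $\lambda\in K$, and so $\sigma(u)\subset K$.

For the last assertion, an uncountable compact set contains a non-empty perfect set $P$. Choose indices $j(n)\leq n$ so that each non-negative integer occurs infinitely often. Starting from any $a_0\in P$, pick $a_{n+1}\in P\setminus K_n$ so close to $a_{j(n)}$ that $|a_{n+1}-a_{j(n)}|\leq2^{-n}$ and (\ref{thin}) holds. Then $K\subset P$ is compact, totally disconnected and has no isolated points, so it is a Cantor set.
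\end{proof}

\begin{thebibliography}{99}
\bibitem{asw} R. Ayoush, D. Stolyarov and M. Wojciechowski, \emph{Alberti's type rank one theorem for martingales}, arXiv:2307.11381.
\bibitem{bghjn} Beke, Goh, Hatami, Jaffe and Naylor, \emph{A characterization of idempotent Schur multipliers}, arXiv:2607.14316.
\bibitem{bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.
\bibitem{ca} G. Carenini, \emph{Blocky matrices and group idempotents}, arXiv:2609.27951.
\bibitem{cu} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. 1 (1971), 17--27.
\bibitem{ey} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.
\bibitem{fw} M. Frank and P. Wolfe, \emph{An algorithm for quadratic programming}, Naval Res. Logist. Quart. 3 (1956), 95--110.
\bibitem{gm} C. C. Graham and O. C. McGehee, \emph{Essays in commutative harmonic analysis}, Springer, 1979.
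\bibitem{ha} U. Haagerup, \emph{$L^p$-spaces associated with an arbitrary von Neumann algebra}, Colloq. Internat. CNRS 274 (1979), 175--184.
\bibitem{ho} B. Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France 114 (1986), 215--223.
\bibitem{ja} S. Janson, \emph{Characterizations of $H^1$ by singular integral transforms on martingales and $\mathbb R^n$}, Math. Scand. 41 (1977), 140--152.
\bibitem{me} J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee}, Studia Math. 72 (1982), 131--149.
\bibitem{oh} P. Ohrysko, \emph{Fourier-Stieltjes palettes on compact abelian groups}, arXiv:2611.21340.
\bibitem{osw} P. Ohrysko, T. Sanders and M. Wojciechowski, \emph{Wiener-Pitt sets for compact Abelian groups}, arXiv:2510.24578.
\bibitem{osw2} P. Ohrysko, T. Sanders and M. Wojciechowski, \emph{Wiener-Pitt sets for compact Boolean groups}, arXiv:2612.03824.
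\bibitem{owa} P. Ohrysko and M. Wasilewski, \emph{Spectral theory of Fourier-Stieltjes algebras}, arXiv:1705.05457.
\bibitem{ow} P. Ohrysko and M. Wojciechowski, \emph{On the relationships between Fourier-Stieltjes coefficients and spectra of measures}, Studia Math. 221 (2014), 117--140.
\bibitem{ra} N. Randrianantoanina, \emph{Non-commutative martingale transforms}, J. Funct. Anal. 194 (2002), 181--212.
\bibitem{te} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Mathematical Institute, Copenhagen University, 1981.
\end{thebibliography}
\end{document}
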